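\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cG}{\mathcal G}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\large\bf Hopf algebras of canonical commutation relations determine the Fock representations}

\bigskip

\begin{small}
\noindent{\bf Abstract}

\noindent We determine when a tensor product of two irreducible representations of the $q$-deformed Hopf algebra of infinitely many canonical commutation relations is of type I. Both must be displaced Fock representations, related by a Hilbert--Schmidt condition. For constant $q$, an irreducible representation is Fock, for some complex structure, exactly when its tensor square is a multiple of it.
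\end{small}

\section{Introduction}

For finitely many degrees of freedom, the Stone--von Neumann theorem settles the tensor products of representations of the canonical commutation relations (CCR). At positive values of the central element, every such product is a multiple of the Schr\"odinger representation. The argument fails for infinitely many degrees of freedom, where there are many inequivalent irreducible representations, including non-Gaussian ones \cite{FS}.

Sardanashvily \cite{Sa} extended the $q$-deformed Hopf algebra of \cite{CGST} to the CCR over a nuclear space. He observed that the deformed relations are again CCR, with the same representations, and that the deformation carries the Fock representation to an inequivalent one. That representation is still Fock for another complex structure, and the coproduct plays no part in obtaining it.

Here we use the coproduct and treat all irreducible representations. The parameter $q$ may depend on the mode, as in \cite{ILV}. We find all pairs of irreducible representations whose tensor product is of type I (Theorem \ref{main}). In particular, an irreducible representation that is not a displaced Fock representation never occurs in a product of factor representations, and none of its products with irreducible representations has an irreducible subrepresentation. For constant $q$ this characterizes the Fock representations by the Hopf structure alone. The classical characterization by a number operator \cite{Ch} needs a complex structure to be chosen in advance.

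For Gaussian representations, the type I property is governed by known Hilbert--Schmidt criteria \cite{Sh,LX}. The new point is that Gaussianity is forced. The closest results known to us are the quantum Kac--Bernstein theorems \cite{Li,SLBK,Cu}, by which a state is Gaussian if it is a product both before and after a linear mixing of the fields. The type I property supplies no such state. It only supplies two normal states, one for each of these factorizations. We compare them on modes of high index, and this requires a stability estimate uniform in the number of modes. The estimate of \cite{Cu} depends on that number and on moments. Uniform estimates for copies of one pure state were found in \cite{Gi} near the Gaussian states, and in \cite{YR,BCWW} in general. Section 4 proves the version needed here, for different mixed states and mode-dependent mixing.

\section{The nuclear CCR}

Let $V$ be an infinite-dimensional real nuclear Fr\'echet space with a continuous inner product. Its Heisenberg algebra $A$ is generated by fields $\phi(v),\pi(v)$ and a central element $I$, with $[\pi(v),\phi(v')]=-i\langle v|v'\rangle I$ and all other brackets zero. Choose an orthonormal sequence $\{v_k\}$ whose span $V_0$ is dense in $V$. We call $\phi_k=\phi(v_k)$, $\pi_k=\pi(v_k)$ the $k$-th mode.

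For $x=(u,v)$ in $E=V_0\oplus V_0$, put $\Phi(x)=\phi(u)+\pi(v)$. At $I=1$ the operators $W(x)=e^{i\Phi(x)}$ obey
\[
W(x)W(y)=e^{-i\sigma(x,y)/2}W(x+y),\qquad
\sigma((u,v),(u',v'))=\langle u|v'\rangle-\langle v|u'\rangle,
\]
and generate the Weyl $C^*$-algebra $\cW(E)$. By a \emph{representation of $A$} we mean a representation $\rho$ of $\cW(E)$ in which $W(x)$ is strongly continuous on finite-dimensional subspaces. This covers the strongly continuous representations of the nuclear CCR group, since restriction to $E$ determines them and preserves the von Neumann algebra. A state is \emph{normal} for $\rho$ if it is given by a density operator in $\rho$.

A state is \emph{Gaussian} if it has the form
\[
W(x)\mapsto\exp\bigl[im(x)-\tfrac14\mu(x,x)\bigr],
\]
with $m$ a real linear functional and $\mu$ an inner product on $E$. It is \emph{centred} if $m=0$. We use two standard facts \cite{DG,KW,Sh}.

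\medskip
\noindent(a) The GNS representation of a Gaussian state has the form $W(x)\mapsto e^{im(x)}W_K(\kappa x)$. Here $W_K$ are the Weyl operators on the Fock space over a complex Hilbert space $K$, and $\kappa:E\to K$ is real linear with $\kappa E+i\kappa E$ dense.

If $\kappa E$ itself is dense, the representation is irreducible. We then denote it by $F_{\mu,m}$, identify $K$ with the $\mu$-completion of $E$, and write $J$ for its complex structure. A representation equivalent to some $F_{\mu,m}$ is called \emph{displaced Fock}, and one equivalent to some $F_{\mu,0}$ is called \emph{Fock}. Thus no complex structure is preferred.

\medskip
\noindent(b) $F_{\mu,0}\cong F_{\mu',0}$ if and only if $\mu$ and $\mu'$ define equivalent norms and $J-J'$ is Hilbert--Schmidt (Shale's theorem). Also, $F_{\mu,m}\cong F_{\mu,m'}$ if and only if $m-m'$ is $\mu$-bounded.

\medskip
Note that $F_{\mu,m}\cong F_{\mu',m'}$ implies $F_{\mu,0}\cong F_{\mu',0}$. Indeed, the operators $W(x/\sqrt2)\ot W(-x/\sqrt2)$ in $F_{\mu,m}\ot F_{\mu,m}$ form a multiple of $F_{\mu,0}$.

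Let $\theta$ be the automorphism of $\cW(E\oplus E)$ given by
\[
W(x)\ot W(y)\mapsto W\Bigl(\frac{x+y}{\sqrt2}\Bigr)\ot W\Bigl(\frac{x-y}{\sqrt2}\Bigr).
\]
The following form of the Kac--Bernstein theorem is well known (cf.\ \cite{Li,Cu}).

\begin{lemma}\label{KB}
A normal state $\omega$ of a representation of $A$ is centred Gaussian if and only if $\omega\ot\omega$ is $\theta$-invariant.
\end{lemma}

\begin{proof}
Necessity is immediate. Assume invariance and fix $x$. If $X,Y$ are independent and have the law of $\Phi(x)$, then so do $(X\pm Y)/\sqrt2$. By the classical Kac--Bernstein theorem this law is normal, and its mean must vanish. Hence $\omega(W(x))=e^{-p(x)}$ with $p(tx)=t^2p(x)$. Invariance is now the parallelogram law for $p$. As $p$ is continuous on finite-dimensional subspaces, it is a quadratic form.
\end{proof}

\begin{lemma}\label{pure}
An irreducible representation $\rho$ with a normal Gaussian state is displaced Fock.
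\end{lemma}

\begin{proof}
After multiplying $\rho(W(x))$ by $e^{-im(x)}$, we may assume that the state is centred. Let $\tau$ be its density operator. The irreducible representation $\rho\ot\rho$ is quasi-equivalent to the GNS representation of the $\theta$-invariant state $\tau\ot\tau$. So $\theta$ is implemented in $\rho\ot\rho$ by a unitary commuting with $\tau\ot\tau$.

Let $e$ be the eigenprojection of $\tau$ for its largest eigenvalue, and let $d<\infty$ be its rank. Then $e\ot e$ is the corresponding eigenprojection of $\tau\ot\tau$, so it is invariant. By Lemma \ref{KB}, the state $e/d$ is Gaussian. Its GNS representation is the $d$-fold multiple of $\rho$ and has a finite-dimensional commutant.

If $\kappa E$ in (a) were not dense, there would be $f\ne0$ with $\mathrm{Im}\langle f,\kappa E\rangle=0$. The operators $W_K(tf)$, $t\in\R$, would then span an infinite-dimensional subspace of that commutant. Thus $\kappa E$ is dense, $d=1$, and $\rho$ is Fock.
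\end{proof}

\section{Hopf algebras of the CCR}

Fix $c>0$ and a sequence $q_k$ lying in a compact subset of $(0,\infty)$. Put
\[
h_k(t)=\frac{q_k^{ct}-q_k^{-ct}}{c(q_k-q_k^{-1})},
\]
with $h_k(t)=t$ if $q_k=1$. Then
\begin{equation}\label{add}
h_k(s+t)=q_k^{ct}h_k(s)+q_k^{-cs}h_k(t).
\end{equation}
Let $B$ be generated by $\phi_k$, $\pi_k$ and the central algebra of exponential polynomials $f(I)$, with
\[
[\phi_j,\phi_k]=[\pi_j,\pi_k]=0,\qquad [\pi_j,\phi_k]=-i\delta_{jk}h_k(I).
\]
By (\ref{add}), the formulas
\[
\Delta f(I)=f(I\ot1+1\ot I),\qquad
\Delta w=w\ot q_k^{cI/2}+q_k^{-cI/2}\ot w\quad(w=\phi_k,\pi_k)
\]
define a coproduct. The counit sends $f(I)$ to $f(0)$ and $w$ to $0$. The antipode sends $f(I)$ to $f(-I)$ and $w$ to $-w$. For $q_k=1$ this is the classical Hopf structure.

For constant $q_k=q$, these are the relations and the coproduct of \cite{Sa}, with one necessary correction. We do not impose $I^2=I$, which is incompatible with the coproduct because it gives $\Delta(I)^2-\Delta(I)=2I\ot I$. The condition $I=1$ is instead a condition on a representation.

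A representation $\rho$ of $A$ defines a representation of $B$ of any \emph{level} $t>0$: put $I=t$ and multiply both fields of the $k$-th mode by $h_k(t)^{1/2}$. In this way we identify the representations of $B$ of a given level with those of $A$.

Let $\rho_1,\rho_2$ have levels $s,t>0$. Their tensor product $\rho_3=\rho_1\boxtimes\rho_2$, defined by $\Delta$, has level $s+t$. Under our identification it reads
\begin{equation}\label{r3}
\rho_3(W(x))=\rho_1(W(\alpha x))\ot\rho_2(W(\beta x)),
\end{equation}
where $\alpha$ and $\beta$ multiply the $k$-th mode by the positive numbers with squares
\[
\alpha_k^2=\frac{q_k^{ct}h_k(s)}{h_k(s+t)},\qquad
\beta_k^2=\frac{q_k^{-cs}h_k(t)}{h_k(s+t)}.
\]
By (\ref{add}) and the assumption on $q_k$, there is $\eps>0$ such that
\begin{equation}\label{eps}
\alpha_k^2+\beta_k^2=1,\qquad \alpha_k,\beta_k\ge\eps .
\end{equation}
These are the only properties of the coefficients that the proofs use.

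The same Hilbert space carries the complementary representation
\[
\rho_4(W(y))=\rho_1(W(-\beta y))\ot\rho_2(W(\alpha y)).
\]
We call $\rho_1,\rho_2$ the \emph{inputs} and $\rho_3,\rho_4$ the \emph{outputs}. Let $M_i$ be the von Neumann algebra of $\rho_i$. The algebras $M_3$ and $M_4$ commute and together generate $M=M_1\bar\ot M_2$. Hence their centres lie in the centre of $M$. If the inputs are factor representations, so are the outputs.

The output fields correspond to the ranges of two complementary idempotents on $E\oplus E$, which are symplectically orthogonal:
\begin{equation}\label{Pi}
\Pi_3=\Pi=\begin{pmatrix}\alpha^2&\alpha\beta\\ \alpha\beta&\beta^2\end{pmatrix},\qquad \Pi_4=1-\Pi .
\end{equation}

\section{States of finitely many modes}

In this section there are $n$ modes, in the Schr\"odinger representation, and $\alpha,\beta$ satisfy (\ref{eps}). The passage from inputs to outputs is implemented on $L^2(\R^n)\ot L^2(\R^n)$ by
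\[
(Uf)(u,u')=f(\alpha u-\beta u',\beta u+\alpha u'),
\]
in the sense that $U^*(W(x)\ot W(y))U=W(\alpha x-\beta y)\ot W(\beta x+\alpha y)$. All constants, and all conditions that a quantity be small, depend only on $\eps$. In particular they do not depend on $n$.

We first obtain an estimate near the Gaussian states and then extend it along a flow. This scheme comes from the stability theory of the Sobolev inequality \cite{BE,DEFFL}.

Let $\cG$ be the set of Gaussian unit vectors, that is, normalized exponentials of complex quadratic polynomials. Each $g\in\cG$ is the vacuum of a Fock structure, with number operator $N_g$. In the associated Bargmann representation, $g=1$, the $k$-particle vectors are the homogeneous polynomials of degree $k$, and $\cG$ again consists of exponentials of quadratic polynomials.

\begin{lemma}\label{energy}
If $g,g'\in\cG$ and $\|g-g'\|\le\eta$ with $\eta$ small, then $\|N_{g'}g\|\le C\eta$.
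\end{lemma}

\begin{proof}
Use the Bargmann representation of $g'$ and write $N=N_{g'}$. A unitary change of variables diagonalizes the complex symmetric matrix in the exponent of $g$. So $g=\bigotimes_k g_k$, where $g_k$ is a unit vector proportional to $\exp(b_kz+\zeta_kz^2/2)$.

Put $e_k=1-|\langle1,g_k\rangle|^2$. Since $\prod(1-e_k)\ge1-\eta^2$, we have $\sum e_k\le2\eta^2$. The first three Taylor coefficients give
\[
(1-e_k)^{-1}\ge1+|b_k|^2+\tfrac12|\zeta_k+b_k^2|^2,
\]
whence $|b_k|^2+|\zeta_k|^2\le Ce_k$. As $Ng_k=(b_kz+\zeta_kz^2)g_k$, we get $\langle g_k,Ng_k\rangle\le\|Ng_k\|^2\le Ce_k$. Finally,
\[
\|Ng\|^2\le\sum_k\|Ng_k\|^2+\Bigl(\sum_k\langle g_k,Ng_k\rangle\Bigr)^2\le C\eta^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{local}
There are $\eta_0,C_0>0$ with the following property. For unit vectors $\psi_1,\dots,\psi_4$, put
\[
\delta=\|U(\psi_1\ot\psi_2)-\psi_3\ot\psi_4\|,\qquad D=\max_i\mathrm{dist}(\psi_i,\cG).
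\]
If $\delta+D\le\eta_0$, then $D\le C_0\delta$.
\end{lemma}

\begin{proof}
\emph{Step 1: nearest Gaussian vectors.} Each $\psi_i$ has a nearest point $g_i\in\cG$. Indeed, weak convergence in Bargmann space implies locally uniform convergence, and a nonzero limit of exponentials of quadratic polynomials has the same form.

In the Bargmann representation of $g_i$, compare $g_i=1$ with $e^{\zeta p}/\|e^{\zeta p}\|$, where $\zeta$ is a small complex number and $p$ is homogeneous of degree one or two. Minimality gives $\langle p,\psi_i\rangle=0$. Thus
\[
\psi_i=\lambda_ig_i+f_i,\qquad \lambda_i\ge\tfrac12,\qquad
\|f_i\|\le\|\psi_i-g_i\|\le\sqrt2\,\|f_i\|,
\]
and $f_i$ has only components with at least three particles.

\emph{Step 2: the number operators of the outputs.} Regard the input space as the Fock space over $K=K_1\oplus K_2$, with vacuum $G=g_1\ot g_2$ and number operator $N$. Here $K_i$ is $\R^{2n}$ with the complex structure and inner product of $g_i$. Let $J$ be the complex structure of $K$. Put
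\[
N_3=U^*(N_{g_3}\ot1)U,\qquad N_4=U^*(1\ot N_{g_4})U,\qquad \eta=\delta+4D.
\]
The operators $N_3,N_4$ are nonnegative and commute. Their sum is the number operator of $U^*(g_3\ot g_4)$, a vector within $\eta$ of $G$. So Lemma \ref{energy} gives $\|N_jG\|\le C\eta$ for $j=3,4$.

Each $N_j$ is a sum of terms $b^*b$ with $b$ affine in the fields. Normal ordering with respect to $G$ gives
\[
N_j=d\Gamma(P_j)+R_j,\qquad P_j\ge0,
\]
where $d\Gamma$ is second quantization. The remainder $R_j$ consists of a constant, a term creating one particle, a term creating two particles, and the adjoints of these two terms. Their coefficients are the components of $R_jG=N_jG$, so they have norm at most $C\eta$ as tensors. The usual bounds for creation operators now show that, on $k$-particle vectors, $R_j$ has norm at most $C\eta(k+1)$. It changes $k$ by at most two.

\emph{Step 3: bounds on $P_j$.} We have $i[N_j,\Phi(x)]=\Phi(L_jx)+\mathrm{const}$, where
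\[
L_j=JP_j+Z_j,\qquad \|Z_j\|_{\HS}\le C\eta .
\]
The real linear operator $Z_j$ comes from the two-particle terms of $R_j$. On the other hand, $L_j$ is the complex structure of $g_j$ on the range of $\Pi_j$, and it vanishes on the kernel of $\Pi_j$. Hence $L_j^2=-\Pi_j$ and $L_3L_4=0$.

It follows that $\|\Pi_j-P_j^2\|_{\HS}\le C\eta(1+\|P_j\|)$. Adding over $j$ and using $\Pi_3+\Pi_4=1$, we obtain $\|P_j\|\le2$ for small $\eta$. Therefore
\begin{equation}\label{PP}
\|\Pi_j-P_j^2\|_{\HS}\le C\eta,\qquad \|P_3P_4\|\le C\eta .
\end{equation}

Let $T$ and $Q$ be the compressions of $\Pi_j$ and $P_j^2$ to $K_i$, where $i=1,2$. The operator $Q$ is symmetric for the real inner product of $K_i$. The operator $T$ need not be, but by (\ref{Pi}) it equals $\alpha^2$ or $\beta^2$, so its eigenvalues are real and at least $\eps^2$. In a suitable real orthonormal basis, $T=\Lambda+S$ with $\Lambda\ge\eps^2$ diagonal and $S$ strictly upper triangular. The antisymmetric part of $T-Q$ is $(S-S^t)/2$, so (\ref{PP}) gives $\|S\|_{\HS}\le C\eta$. Thus $Q\ge\eps^2-C\eta\ge\eps^2/2$. Since $P_j\ge P_j^2/2$, the compressions of $P_j$ to $K_i$ satisfy
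\begin{equation}\label{low}
(P_j)_{ii}\ge\eps^2/4\qquad(i=1,2;\ j=3,4).
\end{equation}

\emph{Step 4: a test vector.} Put $X=\lambda_2f_1\ot g_2+\lambda_1g_1\ot f_2$, so that
\begin{equation}\label{dec}
\psi_1\ot\psi_2=\lambda_1\lambda_2G+X+f_1\ot f_2 .
\end{equation}
The $k$-particle component of $X$ vanishes for $k<3$. For $k\ge3$ it is $X_k=X_{k,1}+X_{k,2}$ with $X_{k,i}\in\mathrm{Sym}^kK_i$. On $k$-particle vectors,
\[
d\Gamma(P_3)d\Gamma(P_4)=\sum_{a\ne b}P_3^{(a)}P_4^{(b)}+d\Gamma(P_3P_4),
\]
where a superscript names the tensor factor acted on. Each term of the sum leaves some factor untouched, because $k\ge3$. As $K_1\perp K_2$, such a term has no matrix element between $X_{k,1}$ and $X_{k,2}$. By (\ref{PP}) and (\ref{low}),
\[
\mathrm{Re}\langle d\Gamma(P_3)d\Gamma(P_4)X_k,X_k\rangle
\ge\Bigl(k(k-1)\frac{\eps^4}{16}-C\eta k\Bigr)\|X_k\|^2 .
\]

Let $\xi=(N+1)^{-2}X$ and $Y=N_3N_4\xi$. By Step 2 and $\|P_j\|\le2$, the vector $Y$ is well defined, $\|Y\|\le C\|X\|$, and
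\[
\|Y-d\Gamma(P_3)d\Gamma(P_4)\xi\|\le C\eta\|X\|.
\]
Since $k(k-1)/(k+1)^2\ge3/8$ for $k\ge3$, we conclude that, for small $\eta$,
\begin{equation}\label{coer}
\mathrm{Re}\langle Y,X\rangle\ge\frac{\eps^4}{64}\|X\|^2 .
\end{equation}

We now bound the same quantity from above. The vector $U^*(\psi_3\ot\psi_4-f_3\ot f_4)$ lies in the kernel of $N_3N_4$, so it is orthogonal to $Y$. Hence
\[
|\langle Y,\psi_1\ot\psi_2\rangle|\le C\|X\|(\delta+D^2).
\]
Next, $d\Gamma(P_3)N_4G$ has at most two particles and is orthogonal to $\xi$. Therefore
\[
|\langle Y,G\rangle|=|\langle\xi,R_3N_4G\rangle|\le C\eta^2\|X\|.
\]
Finally, $|\langle Y,f_1\ot f_2\rangle|\le CD^2\|X\|$. By (\ref{dec}) and (\ref{coer}), these three bounds give $\|X\|\le C(\delta+\eta^2)$.

Thus $\mathrm{dist}(\psi_i,\cG)\le C(\delta+\eta^2)$ for $i=1,2$. The same argument for $U^*$, which only changes the sign of $\beta$, treats $i=3,4$. So $D\le C(\delta+(\delta+4D)^2)$, and the lemma follows when $\eta_0$ is small.
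\end{proof}

We next remove the assumption that $D$ is small, and pass to mixed states.

\begin{proposition}\label{stab}
There are $\delta_0,C_1>0$, depending only on $\eps$, such that the following holds. If density operators $\tau_1,\dots,\tau_4$ on $L^2(\R^n)$ satisfy
\begin{equation}\label{near}
\|U(\tau_1\ot\tau_2)U^*-\tau_3\ot\tau_4\|_1\le\delta\le\delta_0,
\end{equation}
then each $\tau_i$ is within $C_1\sqrt\delta$ of a Gaussian state in trace norm.
\end{proposition}

\begin{proof}
Let $\nu_r$ be the centred normal law on $\R^{2n}$ with covariance $r\cdot1$, and put
\[
H_r(\tau)=\int W(x)\tau W(x)^*\,d\nu_r(x),\qquad r\ge0.
\]
The law $\nu_r\times\nu_r$ is rotation invariant, so $H_r\ot H_r$ commutes with conjugation by $U$. It also contracts the trace norm. Hence the states $H_r(\tau_i)$ satisfy (\ref{near}) for all $r$. They depend continuously on $r$ in trace norm.

Let $\psi_i(r)\in L^2(\R^{2n})$ be the integral kernel of $H_r(\tau_i)^{1/2}$. It is a unit vector. Conjugation by $U$ acts on kernels as the operator $U$ for $2n$ modes, with each pair $(\alpha_k,\beta_k)$ taken twice. The Powers--St\o rmer inequality $\|\tau^{1/2}-\tau'^{1/2}\|_{\HS}^2\le\|\tau-\tau'\|_1$ \cite{PS} shows that the $\psi_i(r)$ are continuous in $r$, and that their defect in the sense of Lemma \ref{local} is at most $\sqrt\delta$. Put $D(r)=\max_i\mathrm{dist}(\psi_i(r),\cG)$.

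We claim that $D(r)\to0$ as $r\to\infty$. Let $\tau_0$ be the standard vacuum projection. If $\tau=W(y)\tau_0W(y)^*$, then $\|H_r(\tau)-H_r(\tau_0)\|_1$ is at most the variation norm of the difference between $\nu_r$ and its translate by $y$. This tends to zero. Such projections span a dense subspace of the trace class, since a bounded operator is determined by its expectations in coherent states. So $\|H_r(\tau)-H_r(\tau_0)\|_1\to0$ for every density operator $\tau$. The state $H_r(\tau_0)$ is thermal, and its square root has a Gaussian kernel by Mehler's formula. This proves the claim.

By Lemma \ref{local}, the continuous function $D(r)$ takes no value in the interval $(C_0\sqrt\delta,\ \eta_0-\sqrt\delta]$, which is nonempty for small $\delta_0$. Since $D(r)\to0$, we get $D(0)\le C_0\sqrt\delta$. The state $\tau_i$ is a partial trace of the projection onto $\psi_i(0)$, and partial traces of Gaussian states are Gaussian. The proposition follows with $C_1=2C_0$.
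\end{proof}

\section{Representations of the nuclear CCR}

We return to infinitely many modes. Call a pair of factor representations $(\rho_1,\rho_2)$ of positive levels \emph{split} if $M$ has a normal state $\omega$ with
\[
\omega(XY)=\omega(X)\omega(Y),\qquad X\in M_3,\ Y\in M_4 .
\]
This depends only on the quasi-equivalence classes of $\rho_1$ and $\rho_2$. The state $\omega$ need not be a product for the inputs.

\begin{theorem}\label{split}
If $(\rho_1,\rho_2)$ is split, then each of $\rho_1,\dots,\rho_4$ has a normal Gaussian state, and hence is quasi-equivalent to the GNS representation of that state.
\end{theorem}

\begin{proof}
Choose any normal states $\omega_1,\omega_2$ of $M_1,M_2$. Let $\omega_3,\omega_4$ be the restrictions of $\omega$ to $M_3,M_4$.

\emph{Step 1: modes of high index.} We use an argument of Powers \cite{Po}. Let $M_{>l}\subset M$ be generated by the modes $k>l$ of both inputs, or equivalently of both outputs. It commutes with the modes $k\le l$. So $\bigcap_lM_{>l}$ lies in the centre of $M$ and is trivial. Consequently
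\begin{equation}\label{tail}
\delta_l=\bigl\|(\omega_1\ot\omega_2-\omega)|_{M_{>l}}\bigr\|\longrightarrow0 .
\end{equation}
Otherwise there would be elements $X_l$ in the unit balls of $M_{>l}$ on which the difference of the two states stays away from zero. A weak cluster point of these is a scalar, and on scalars the two states agree.

Fix $l$ with $\delta_l\le\delta_0$ and $C_1\sqrt{\delta_l}\le1/2$. By the Stone--von Neumann theorem, the restrictions of the $\omega_i$ to the modes $l<k\le n$ are given by density operators. These satisfy (\ref{near}) with $\delta=\delta_l$. Fix $i$. By Proposition \ref{stab}, for every $n>l$ there is a Gaussian state $\gamma_n$ of these modes within distance $1/2$ of $\omega_i$.

\emph{Step 2: the limit $n\to\infty$.} Let $E_l\subset E$ be the span of the modes $k>l$, and let $x\in E_l$. Some bounded interval has probability at least $3/4$ for $\Phi(x)$ in the state $\omega_i$. It then has probability at least $1/2$ in every $\gamma_n$ with $n$ large. So the means and variances of these normal laws are bounded.

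As $E_l$ has countable dimension, a subsequence of the $\gamma_n$ converges on all Weyl operators to a Gaussian state $\gamma$ of $\cW(E_l)$. Linear combinations of Weyl operators are dense, and each involves finitely many modes. Hence
\begin{equation}\label{half}
\bigl\|\omega_i|_{\cW(E_l)}-\gamma\bigr\|\le\tfrac12 .
\end{equation}
Composing both states and $\rho_i$ with a displacement, we may assume that $\gamma$ is centred.

\emph{Step 3: a normal Gaussian state.} By the Stone--von Neumann theorem, $\rho_i$ is the tensor product of the Schr\"odinger representation of the first $l$ modes and a factor representation $\rho'$ of $\cW(E_l)$. Let $M_\gamma$ be the von Neumann algebra of the GNS representation of $\gamma$. Let $z\in M_\gamma$ be the central projection onto the part quasi-equivalent to $\rho'$. The remaining part is disjoint from $\rho'$, so the left side of (\ref{half}) is at least $2\gamma(1-z)$. Thus $\gamma(z)\ge3/4$, and $zM_\gamma$ is a factor.

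The automorphism $\theta$ preserves $\gamma\ot\gamma$ and therefore extends to $M_\gamma\bar\ot M_\gamma$. The projection $z\ot z$ is a minimal central projection of weight at least $9/16$. Distinct minimal central projections are orthogonal, so only one can have weight above $1/2$. Hence $\theta$ fixes $z\ot z$.

It follows that the state $\gamma_z=\gamma(z\,\cdot)/\gamma(z)$ has a $\theta$-invariant square. By Lemma \ref{KB}, it is Gaussian. It is normal for $\rho'$ by the choice of $z$. Its product with the vacuum of the first $l$ modes is a normal Gaussian state of $\rho_i$.
\end{proof}

For constant $q$ there is a converse. If $\gamma$ is a normal Gaussian state of $\rho$, then $\gamma\ot\gamma$ is a product for the outputs, since $\alpha$ and $\beta$ are scalars. Thus \emph{a factor representation $\rho$ is quasi-equivalent to a Gaussian one if and only if $(\rho,\rho)$ is split.}

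\section{Tensor products of representations}

We can now decide when a tensor product decomposes into a direct sum of irreducible representations.

\begin{theorem}\label{main}
Let $\rho_1,\rho_2$ be irreducible representations of $B$ of positive levels. The factor representation $\rho_1\boxtimes\rho_2$ is of type I if and only if both of the following hold.
\begin{enumerate}
\item[(i)] $\rho_1$ and $\rho_2$ are displaced Fock representations, say with one-particle spaces $(K_1,J_1)$ and $(K_2,J_2)$.
\item[(ii)] The operator $\Pi$ of (\ref{Pi}) is bounded on $K_1\oplus K_2$, and $[\Pi,J_1\oplus J_2]$ is Hilbert--Schmidt.
\end{enumerate}
In that case $\rho_1\boxtimes\rho_2$ is a multiple of a displaced Fock representation. Otherwise it is of type II or III and has no irreducible subrepresentation.

Moreover, any irreducible subrepresentation of a tensor product of two factor representations of positive levels is displaced Fock.
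\end{theorem}

\begin{proof}
First let $\rho_1,\rho_2$ be factor representations. The factor representation $\rho_3$ has an irreducible subrepresentation exactly when $M_3$ is of type I. In that case $M\cong M_3\bar\ot(M_3'\cap M)$, so the pair is split. Theorem \ref{split} and Lemma \ref{pure} show that $\rho_3$ is a multiple of a displaced Fock representation. This proves the last assertion.

Now let the inputs be irreducible, with $M_3$ of type I. Since $M_3$ and $M_4$ generate all bounded operators, $M_4=M_3'$. So $\rho_1\ot\rho_2$ is also the tensor product of two irreducible output representations. By Theorem \ref{split} and Lemma \ref{pure}, all four irreducible representations are displaced Fock. This gives (i).

We thus have two equivalent displaced Fock representations of $\cW(E\oplus E)$. The first has the complex structure $J=J_1\oplus J_2$. In the second, $\Pi$ is an orthogonal projection and commutes with the complex structure $J'$. By (b) and the remark after it, the two norms are equivalent and $J-J'$ is Hilbert--Schmidt. Hence $\Pi$ is bounded and $[\Pi,J]=[\Pi,J-J']$ is Hilbert--Schmidt. This gives (ii).

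Conversely, assume (i) and (ii). Displacements do not change $M_3$, so we may omit them. The operator $R=2\Pi-1$ is a bounded symplectic involution of $K_1\oplus K_2$. Its real transpose is $R^t=JRJ^{-1}$, so
\[
R^tR-1=[J,R]J^{-1}R
\]
is Hilbert--Schmidt. Write the polar decomposition as $R=OT^2$ with $T=(R^tR)^{1/4}$. Then $T$ is symplectic, $T-1$ is Hilbert--Schmidt, and $O$ commutes with $J$.

Uniqueness of the polar decomposition of $R=R^{-1}$ gives $OT=T^{-1}O$, that is, $R=T^{-1}OT$. So the complex structure $J'=T^{-1}JT$ commutes with $\Pi$, and $J'-J$ is Hilbert--Schmidt. By (b), $\rho_1\ot\rho_2$ is equivalent to the Fock representation of $J'$. The latter is the tensor product of the Fock representations over the range and the kernel of $\Pi$. Hence $M_3$ is of type I.
\end{proof}

For the Hopf algebra of \cite{Sa}, and for the classical one, the answer is independent of $q$, $c$ and the levels.

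\begin{corollary}\label{cor}
Let $q_k=q$ be constant, and fix positive levels. For irreducible representations $\rho,\rho_1,\rho_2$ of $A$:
\begin{enumerate}
\item[(1)] $\rho_1\boxtimes\rho_2$ is of type I if and only if $\rho_i\cong F_{\mu,m_i}$ with a common $\mu$. It is then a multiple of $F_{\mu,\alpha m_1+\beta m_2}$.
\item[(2)] $\rho$ is displaced Fock if and only if $\rho\boxtimes\rho$ is of type I.
\item[(3)] $\rho$ is Fock if and only if $\rho\boxtimes\rho$ is a multiple of $\rho$.
\end{enumerate}
\end{corollary}

\begin{proof}
The off-diagonal blocks of $\Pi$ are now the nonzero scalar $\alpha\beta$. So (ii) says that the norms of $K_1$ and $K_2$ are equivalent and that $J_1-J_2$ is Hilbert--Schmidt. By (b), we may take $\mu_1=\mu_2$. Evaluating (\ref{r3}) on the product of the vacua identifies the product. This proves (1), and (2) is a special case.

For (3), the square of $F_{\mu,m}$ is a multiple of $F_{\mu,(\alpha+\beta)m}$. Since $\alpha+\beta>1$, the latter is equivalent to $F_{\mu,m}$ exactly when $m$ is $\mu$-bounded, that is, when $F_{\mu,m}\cong F_{\mu,0}$.
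\end{proof}

If $\rho$ is strongly continuous on the nuclear space $V\oplus V$, then the characteristic function of its Gaussian vector is continuous there. So $m$ and $\mu$ in Corollary \ref{cor} extend continuously, and the equivalences hold for the whole nuclear CCR group.

The restriction on the $q_k$ cannot simply be dropped. If $q_k\to\infty$ fast enough, then $\sum\beta_k<\infty$. Let $\rho$ be the infinite product representation with every mode in the one-particle state $\psi$. The one-mode mixing operators obey $\|(U_k-1)\psi\ot\psi\|\le C\beta_k$, so their product converges, and $\rho\boxtimes\rho$ is of type I. But $\rho$ has no normal Gaussian state. By the argument for (\ref{tail}), the $k$-th mode of such a state would tend in norm to $\psi$. This is impossible, since parity has a positive expectation in Gaussian states and equals $-1$ on $\psi$.

Theorem \ref{main} does not distinguish type II from type III in general. For the representation constructed in \cite{Sa}, the type can be computed. Let $q$ be constant and put $h=h_k(1)$. That representation has level one and is obtained from the standard Fock representation by $\phi\mapsto\phi$, $\pi\mapsto h\pi$. Under the identification of Section 3, it is $F_{\mu',0}$ with
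\[
\mu'((u,v),(u,v))=h^{-1}\langle u|u\rangle+h\langle v|v\rangle .
\]
By Corollary \ref{cor}, its square is a multiple of itself.

For $h\ne1$, its product with the standard Fock representation behaves differently. The product of the vacua induces the same Gaussian state on every mode, with covariance $\mathrm{diag}(\alpha^2+\beta^2/h,\ \alpha^2+\beta^2h)$. The density operator of this state has the eigenvalues $(1-\lambda)\lambda^j$, $j\ge0$, where
\[
\lambda=\frac{\nu-1}{\nu+1},\qquad \nu^2=1+\alpha^2\beta^2\,\frac{(h-1)^2}{h}.
\]
By the Araki--Woods classification \cite{AW}, the product generates the Powers factor of type III$_\lambda$.

\begin{thebibliography}{99}

\bibitem{AW} H. Araki and E. J. Woods, A classification of factors, \emph{Publ. RIMS} {\bf 4} (1968) 51.

\bibitem{BE} G. Bianchi and H. Egnell, A note on the Sobolev inequality, \emph{J. Funct. Anal.} {\bf 100} (1991) 18.

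\bibitem{BCWW} J. Bri\"et, D. Castro-Silva, M. Walter and F. Witteveen, Testing bosonic and fermionic Gaussian states with a constant number of copies, arXiv:2610.06794.

\bibitem{CGST} E. Celeghini, R. Giachetti, E. Sorace and M. Tarlini, The quantum Heisenberg group $H(1)_q$, \emph{J. Math. Phys.} {\bf 32} (1991) 1155.

\bibitem{Ch} J. M. Chaiken, Finite-particle representations and states of the canonical commutation relations, \emph{Ann. Phys.} {\bf 42} (1967) 23.

\bibitem{Cu} J. Cuesta, A stable quantum Darmois--Skitovich theorem, arXiv:1902.05298.

\bibitem{DG} J. Derezi\'nski and C. G\'erard, \emph{Mathematics of Quantization and Quantum Fields} (Cambridge Univ. Press, 2013).

\bibitem{DEFFL} J. Dolbeault, M. J. Esteban, A. Figalli, R. L. Frank and M. Loss, Sharp stability for Sobolev and log-Sobolev inequalities, with optimal dimensional dependence, arXiv:2209.08651.

\bibitem{FS} M. Florig and S. J. Summers, Further representations of the canonical commutation relations, arXiv:math-ph/0006011.

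\bibitem{Gi} F. Girardi, F. Witteveen, F. A. Mele, L. Bittel, S. F. E. Oliviero, D. Gross and M. Walter, Is it Gaussian? Testing bosonic quantum states, arXiv:2510.07305.

\bibitem{ILV} A. Iorio, G. Lambiase and G. Vitiello, Hopf algebra, thermodynamics and entanglement in quantum field theory, arXiv:quant-ph/0207040.

\bibitem{KW} B. S. Kay and R. M. Wald, \emph{Phys. Rep.} {\bf 207} (1991) 49, Appendix A.

\bibitem{Li} J. M. Lindsay, Ortho-independent states of the C.C.R. algebra, \emph{Publ. RIMS} {\bf 20} (1984) 585.

\bibitem{LX} R. Longo and F. Xu, Von Neumann entropy in QFT, arXiv:1911.09390.

\bibitem{Po} R. T. Powers, Representations of uniformly hyperfinite algebras and their associated von Neumann rings, \emph{Ann. Math.} {\bf 86} (1967) 138.

\bibitem{PS} R. T. Powers and E. St\o rmer, Free states of the canonical anticommutation relations, \emph{Commun. Math. Phys.} {\bf 16} (1970) 1.

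\bibitem{Sa} G. Sardanashvily, Hopf algebras of canonical commutation relations, arXiv:quant-ph/0209066.

\bibitem{Sh} D. Shale, Linear symmetries of free boson fields, \emph{Trans. Amer. Math. Soc.} {\bf 103} (1962) 149.

\bibitem{SLBK} S. C. Springer, J. Lee, M. Bellini and M. S. Kim, Conditions for factorizable output from a beam splitter, \emph{Phys. Rev. A} {\bf 79} (2009) 062303.

\bibitem{YR} M. Yaghubi Rad, R. Puig, S. Hassanandani, L. Coffman, J. Eisert, C. Bravo-Prieto and A. A. Mele, Testing quantum Gaussianity with constant sample complexity, arXiv:2609.40270.

\end{thebibliography}

\end{document}
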